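# All-order suppression of the low-frequency stochastic gravitational wave spectrum from the cosmological QCD phase transition by the generalized uncertainty principle

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the stochastic gravitational wave (SGW) spectrum of a first-order cosmological QCD transition when a generalized uncertainty principle (GUP) modifies the entropy of the plasma. For the linear-quadratic GUP, and later for a higher-order GUP, earlier work found a lower peak frequency and an enhanced low-frequency signal. We show that both conclusions are reversed once the energy density obeys the first law of thermodynamics. Our results hold to all orders in the GUP parameter, for every deformation that multiplies the entropy by an increasing function of temperature. At fixed transition temperature and source parameters, the peak becomes lower and moves to a higher frequency. By estimating the solutions of the tensor wave equation, we also prove that the causal tail is suppressed at every frequency, whether inside or outside the horizon at emission. The proof covers every equation of state whose number of entropy degrees of freedom is nondecreasing and at most 51 at the transition.

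## I. Introduction

Gravitational waves are now observed by ground-based interferometers [1], and pulsar timing arrays have reported evidence for a stochastic background at nanohertz frequencies [2]. This is the band in which a first-order transition at the QCD scale would radiate [3]. The transition is a crossover in the standard cosmology [4], but it can become first order in other scenarios [5]. The role of the QCD equation of state in the resulting SGW signal was examined in [6].

Several authors have asked whether quantum gravity could leave a mark on this signal [7–10]. Moussa, Shababi and Ali [8] used the quadratic GUP, which removes states from phase space, and obtained a weaker signal with a higher peak frequency. Moussa, Shababi, Rahaman and Dey [9] used the linear-quadratic GUP, which adds states at leading order. From the first-order correction to the entropy, they obtained a lower peak frequency and an enhancement at low frequencies. Feng, Li and Li [10] avoided the truncation in a higher-order model and reached the same conclusions as [9]. In these three papers the entropy is deformed, but the frequency scale of the source is computed from the undeformed energy density. The waves are redshifted as free radiation even when they are longer than the horizon.

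The long waves have been studied separately. Causality gives them a white-noise source [11], and their spectrum depends on the later expansion history [12]. Franciolini, Racco and Rompineve computed this causal tail numerically for the Standard Model equation of state [13].

In this paper we determine the sign of the GUP effect and bound its size, without expanding in the GUP parameter or choosing a fit to the equation of state. Let $\sigma_*>1$ be the factor by which the GUP multiplies the entropy at the transition. We show that the frequency scale of the spectrum grows by a factor between $\sigma_*^{1/6}$ and $\sigma_*^{1/3}$. Our main result is that, throughout the causal tail,

$$\frac{\Omega_{gw}^{\rm GUP}(\nu)}{\Omega_{gw}^{\rm standard}(\nu)}<\min\left\{1,\ 2.07\,\sigma_*^{-1/2}\right\}.$$

We use $\hbar=c=k_B=1$. A bar denotes the theory without GUP, and the subscripts $*$ and $0$ denote the transition and the present time.

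## II. GUP modification of the plasma thermodynamics

The linear-quadratic GUP [14] is defined by $[p_i,p_j]=0$ and $[x_i,p_j]=iC_{ij}$, where

$$C_{ij}=(1-Y+Y^2)\,\delta_{ij}+(3Y^2-Y)\frac{p_ip_j}{p^2},\qquad Y=\alpha p. \tag{1}$$

It changes the density of states by a weight $\mu(Y)$ [15–17]. The weight $(1-Y)^{-4}$ used in [9] has a non-integrable pole, so it does not define a partition function unless it is truncated.

A regular weight follows from Eq. (1) itself. The classical brackets are realized by $x_i=C_{ij}q_j$ with $(q,p)$ canonical, so the Liouville measure is $d^3x\,d^3p/\det C$. This gives

$$\mu(Y)=\frac1{d_1^2d_2}=1+4Y+O(Y^2),\qquad d_1=1-Y+Y^2,\quad d_2=1-2Y+4Y^2. \tag{2}$$

For any weight, the entropy of a photon gas is multiplied by

$$\sigma(T)=\int_0^\infty W(z)\,\mu(\alpha Tz)\,dz,\qquad W(z)=\frac{45z^2}{4\pi^4}\left[\frac{z}{e^z-1}-\ln(1-e^{-z})\right]. \tag{3}$$

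The moments of $W$ are $m_j=(j+4)(j+2)!\,\zeta(j+4)/[8\zeta(4)]$. In particular $m_0=1$, $m_1\simeq3.5927$, $m_2\simeq16.919$ and $m_3\simeq97.82$. At first order we recover the entropy of [9],

$$\sigma=1+\kappa T,\qquad \kappa=\frac{1350\,\zeta(5)}{\pi^4}\,\alpha\simeq14.37\,\alpha. \tag{4}$$

The property we need is that $\sigma$ increases with $T$. This is clear for Eq. (4) and for every truncation of $(1-Y)^{-4}$. It also holds for the entropy of [10], which has $\sigma=(1+16\beta_GT^2)^2(1+40\beta_GT^2)$ with $\beta_G>0$.

For the exact weight (2), differentiation gives

$$\mu'=(1-3Y)\,r(Y),\qquad r=\frac{2(d_2+1-Y)}{d_1^3d_2^2}.$$

For $Y\le1/3$ we have $d_1,d_2\le1$ and $d_1^2\le\min(d_2,1-Y)$, so $r\ge4$. For $Y\ge1/3$ we have $d_1\ge3/4$ and $d_2\ge7/9$, so $r<11.4$. Since $3Y-1\le9Y^2/4$, it follows that $\mu'\ge4-12Y-16.65Y^2$ for all $Y\ge0$. Hence

$$\frac{d\sigma}{d(\alpha T)}\ge4m_1-12m_2\,\alpha T-16.65\,m_3(\alpha T)^2>0\qquad\text{for }\alpha T\le\tfrac1{20}. \tag{5}$$

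At $T_*=0.15$ GeV, the exact weight therefore gives an increasing $\sigma$ for all $0<\alpha\le\frac13\,{\rm GeV}^{-1}$.

Following [8–10], we apply the photon factor to the whole plasma:

$$s(T)=\sigma(T)\,\bar s(T),\qquad \bar s=\frac{2\pi^2}{45}\,g_s(T)\,T^3. \tag{6}$$

We make two assumptions on the interval $[0,T_*]$.

1. The function $g_s$ is continuously differentiable and nondecreasing, as in the Standard Model tabulation of [18]. Its plateau $g_s=10.75$ at a few MeV is continued to $T=0$.
2. The function $\sigma$ is continuously differentiable and nondecreasing, with $\sigma(0)=1$ and $\sigma_*>1$.

Neutrino decoupling and later events take place when nanohertz modes are far inside the horizon. They enter only through the present entropy density, which is why the plateau may be continued in assumption 1.

The pressure and the energy density are now fixed by thermodynamics:

$$P=\int_0^Ts\,dT',\qquad\rho=Ts-P. \tag{7}$$

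Since $g_s\sigma$ is nondecreasing, $P\le Ts/4$, and so $0<\omega\equiv P/\rho\le1/3$. Since $\sigma$ is nondecreasing, $\bar P\le P\le\sigma\bar P$, and so

$$\sigma\bar\rho\le\rho\le\sigma\bar\rho+(\sigma-1)\bar P. \tag{8}$$

Both inequalities are strict at $T_*$. Using $\bar P\le\bar\rho/3$ and $\sigma_*+(\sigma_*-1)/3<\sigma_*^{4/3}$, we obtain

$$\sigma_*<R\equiv\frac{\rho_*}{\bar\rho_*}<\sigma_*^{4/3}. \tag{9}$$

The energy density at the transition thus grows by a larger factor than the entropy does.

## III. The effects of GUP on the SGW spectrum

The expansion is adiabatic, so $sa^3$ equals its present value, which is the same with and without GUP. The comoving Hubble rate $\mathcal H=aH$ is therefore proportional to $\rho^{1/2}s^{-1/3}$. With $N=\ln(a/a_*)$,

$$\frac{d\ln\mathcal H}{dN}=-\frac{1+3\omega}2,\qquad\frac{d\ln\rho}{dN}=-3(1+\omega). \tag{10}$$

Let $\tau$ be the conformal time since the transition, with a prime denoting $d/d\tau$. For a tensor mode $h$ of wavenumber $k=2\pi\nu a_0$, the function $v=ah$ obeys

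$$v''+(k^2-V)v=0,\qquad V=\frac{a''}a=\frac{1-3\omega}2\,\mathcal H^2\ge0. \tag{11}$$

At late times $1-3\omega=O(T)$, so $V=O(\tau^{-3})$. We introduce the Jost and regular solutions of scattering theory [19],

$$\psi=e^{ik\tau}+\int_\tau^\infty\frac{\sin k(\tau'-\tau)}kV\psi\,d\tau',\qquad u=\frac{\sin k\tau}k+\int_0^\tau\frac{\sin k(\tau-\tau')}kVu\,d\tau'. \tag{12}$$

The Jost function is $f(k)=\psi(0)$, and $u={\rm Im}(f^*\psi)/k$.

As in [12], we treat the source as short compared with the Hubble time. It leaves $h=0$ and $\dot h=J$ at $\tau=0$, so that $v=a_*^2Ju$. At late times $v'^2+k^2v^2\to a_*^4J^2|f|^2$, and the present spectrum is

$$\Omega_{gw}(\nu)=\frac{\rho_*}{\rho_{cr,0}}\left(\frac{a_*}{a_0}\right)^4\Omega_*\!\left(\frac k{\mathcal H_*}\right)|f(k)|^2. \tag{13}$$

Here $\Omega_*$ is the energy fraction emitted per logarithmic interval. Far inside the horizon $f\to1$, and Eq. (13) reduces to the usual redshift formula [20].

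As in [8–10], we compare the two theories at the same $T_*$ and the same dimensionless source parameters, that is, with the same function $\Omega_*$. With $y=k/\bar{\mathcal H}_*$,

$$\frac{\Omega_{gw}}{\bar\Omega_{gw}}=\mathcal A\,\frac{\Omega_*(y/\mathcal F)}{\Omega_*(y)}\left|\frac f{\bar f}\right|^2,\qquad\mathcal A=R\,\sigma_*^{-4/3},\quad\mathcal F=R^{1/2}\sigma_*^{-1/3}. \tag{14}$$

By Eq. (9), the amplitude and frequency factors satisfy

$$\sigma_*^{-1/3}<\mathcal A<1,\qquad\sigma_*^{1/6}<\mathcal F<\sigma_*^{1/3}. \tag{15}$$

For wavelengths longer than the size and duration of the source, $\Omega_*\propto y^3$ [11]. In this causal tail,

$$\frac{\Omega_{gw}}{\bar\Omega_{gw}}=R^{-1/2}\sigma_*^{-1/3}\left|\frac f{\bar f}\right|^2. \tag{16}$$

The prefactor is smaller than $\sigma_*^{-5/6}$. However, the GUP also softens the equation of state, and this amplifies superhorizon modes through $f$. We must show that the amplification never overcomes the prefactor.

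Let $\Psi$ and $U$ be the solutions (12) at $k=0$, and put $\phi=\Psi(0)=f(0)$. Then $\Psi\ge1$ is nonincreasing, $U$ is increasing, and their Wronskian is

$$U'\Psi+U|\Psi'|=\phi. \tag{17}$$

Iterating Eq. (12) with $V\ge0$ and $|\sin kt|\le kt$ gives

$$|\psi|\le\Psi,\qquad|\psi-e^{ik\tau}|\le\Psi-1,\qquad|u|\le U. \tag{18}$$

Differentiating Eq. (12), we find

$$\psi'-ik\psi=-\int_\tau^\infty e^{ik(\tau'-\tau)}V\psi\,d\tau',\qquad u'+iku=e^{ik\tau}+\int_0^\tau e^{ik(\tau-\tau')}Vu\,d\tau'.$$

These are bounded in modulus by $|\Psi'|$ and $U'$, respectively. Since $(u\psi)'=(u'+iku)\psi+u(\psi'-ik\psi)$, Eq. (17) yields

$$|f|\le\phi,\qquad|(u\psi)'|\le\phi,\qquad U\Psi\le\phi\,\tau. \tag{19}$$

The function $\Psi$ can be written in thermodynamic terms. The bounded solution of Eq. (11) at $k=0$ is $a\int_\tau^\infty d\tau'/a^2$, and $d\tau/a^2\propto-ds/\sqrt\rho$. Therefore

$$\Psi\propto aK,\qquad K(s)=\int_0^s\frac{ds'}{\sqrt{\rho(s')}}. \tag{20}$$

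The constant of proportionality is fixed at $T\to0$ and does not depend on $\sigma$.

Because $d(\rho/s)/ds=P/s^2\ge0$, we have $\rho(s')\le\rho(s)\,s'/s$ for $s'\le s$. This gives $K\ge2s/\sqrt\rho$, which has two consequences. The first is

$$\frac{|\Psi'|}\Psi=\mathcal H\left(\frac{3s}{K\sqrt\rho}-1\right)\le\frac{\mathcal H}2. \tag{21}$$

For the second, we use $\rho\ge\sigma\bar\rho$ to write, for increasing $T$,

$$dK\le\frac{d(\sigma\bar s)}{\sqrt{\sigma\bar\rho}}=\sqrt\sigma\,d\bar K+\frac{2\bar s}{\sqrt{\bar\rho}}\,d\sqrt\sigma\le d\big(\sqrt\sigma\,\bar K\big).$$

Thus $K_*\le\sqrt{\sigma_*}\,\bar K_*$. Since $a_*=\sigma_*^{-1/3}\bar a_*$, we arrive at

$$\phi\le\sigma_*^{1/6}\,\bar\phi. \tag{22}$$

Equations (16) and (22) settle both ends of the causal tail for every equation of state in our class. The ratio of the spectra is below $\sigma_*^{-5/6}$ in the subhorizon limit and below $\sigma_*^{-1/2}$ as $k\to0$. We now turn to the frequencies in between.

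### A. SGW in an ideal gas

For constant $g_s$ we have $\bar V=0$ and $\bar f=1$. Equations (16), (19) and (22) then give, throughout the causal tail and to all orders,

$$\frac{\Omega_{gw}}{\bar\Omega_{gw}}\le R^{-1/2}<\sigma_*^{-1/2}. \tag{23}$$

This bound is optimal. If the rise of $\sigma$ is confined to ever lower temperatures, then $R\to\sigma_*$ and $K_*\to\sqrt{\sigma_*}\,\bar K_*$, so the ratio at $k\to0$ approaches $\sigma_*^{-1/2}$.

For the entropy (4), the first-order spectrum can be found explicitly. With $x=\kappa T_*$, Eq. (7) gives

$$R=1+\frac{16x}{15},\qquad\mathcal A=1-\frac{4x}{15},\qquad\mathcal F=1+\frac x5,\qquad V=\frac{2x}{15}\frac{\mathcal H_*^2}{(1+\mathcal H_*\tau)^3}.$$

At this order $|f|^2=1+k^{-1}\int_0^\infty V\sin2k\tau\,d\tau$. Writing $(1+t)^{-3}=\frac12\int_0^\infty\xi^2e^{-\xi(1+t)}d\xi$, we obtain

$$\frac{\Omega_{gw}}{\bar\Omega_{gw}}=1-\frac x{15}\big[4+3n(y)-2\Phi(y)\big]+O(x^2),\qquad\Phi(y)=\int_0^\infty\frac{\xi^2e^{-\xi}\,d\xi}{\xi^2+4y^2}, \tag{24}$$

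where $n=d\ln\Omega_*/d\ln y$.

The function $\Phi$ decreases from 1 to 0. The causal tail, where $n=3$, is therefore reduced by a fraction between $11x/15$ and $13x/15$, or about $10.5\,\alpha T_*$ to $12.5\,\alpha T_*$. Far inside the horizon, an enhancement occurs only where the spectrum falls faster than $\nu^{-4/3}$.

### B. SGW with the QCD equation of state

In the presence of a trace anomaly, $\bar f$ depends on $k$ and need not be monotonic. We need a lower bound on $|\bar f|$ and an upper bound on $|f-\bar f|$, both uniform in $k$.

**Lower bound.** We apply Eq. (22) with an ideal gas of 10.75 degrees of freedom as the reference, and with $g_s/10.75$ in place of $\sigma$. This gives

$$\bar\phi\le\left[\frac{g_s(T_*)}{10.75}\right]^{1/6}\le1.3\qquad\text{if }g_s(T_*)\le51. \tag{25}$$

The condition includes the range $33\le g_s(T_*)\le37$ adopted in [9], and we assume it from now on.

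Let $B=\int_0^\infty\tau V\,d\tau$. At $k=0$, Eq. (12) gives $\phi-1=\int_0^\infty\tau V\Psi\,d\tau\ge B$, while Gronwall's inequality gives $\phi\le e^B$. Thus

$$\ln\phi\le B\le\phi-1. \tag{26}$$

Now use Eq. (18) and $\sin t/t\ge-0.22$ in Eq. (12):

$${\rm Re}\,f\ge1+\int_0^\infty V\frac{\sin2k\tau}{2k}\,d\tau-\int_0^\infty\tau V(\Psi-1)\,d\tau\ge2-\phi+0.78B\ge2-\phi+0.78\ln\phi.$$

The last expression decreases with $\phi$ for $\phi\ge1$. By Eq. (25), for every $k$,

$$|\bar f(k)|\ge0.904. \tag{27}$$

**Variation of the background.** We connect the two theories by the family $s_\lambda=\sigma^\lambda\bar s$ with $0\le\lambda\le1$. Every member has $0<\omega\le1/3$, and Eq. (22) applies to any two members. Let $\delta=\partial/\partial\lambda$ at fixed $T$ and $k$, and let $b=\ln\sigma$. Then

$$\delta\phi\le\frac{b_*\phi}6,\qquad\phi\le\bar\phi\,\sigma_*^{\lambda/6}. \tag{28}$$

Define $\Pi(T)=\int_0^TP\,db\ge0$. Equation (7) gives $\delta P=bP-\Pi$ and $\delta\rho=b\rho+\Pi$. Consequently

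$$\delta\omega=-(1+\omega)\frac\Pi\rho,\qquad\delta\ln\mathcal H=\frac b6+\frac\Pi{2\rho},\qquad\delta N=\frac{b_*-b}3. \tag{29}$$

Consider the element $V\,d\tau=\frac12(1-3\omega)\,\mathcal H\,dN$ belonging to a fixed temperature interval. By Eq. (29), none of its three factors decreases with $\lambda$. Hence

$$\delta(V\,d\tau)\ge0. \tag{30}$$

The conformal time at which the temperature $T$ is reached changes by

$$X\equiv\delta\tau=\int_T^{T_*}\frac{db}{3\mathcal H}-\int_0^\tau\left(\frac b6+\frac\Pi{2\rho}\right)d\tau'. \tag{31}$$

Since $\mathcal H$ decreases with time, $X\le b_*/(3\mathcal H)$.

For a lower bound on $X$, note from Eq. (10) that $d\ln(\rho\mathcal H)/dN\le-7/2$. This implies

$$\int_0^\tau\frac{d\tau'}{2\rho}\le\frac1{7\rho\mathcal H}.$$

We insert $\Pi(T')=\Pi(T)+\int_T^{T'}P\,db$ in the last term of Eq. (31) and exchange the order of integration:

$$\int_0^\tau\frac\Pi{2\rho}\,d\tau'\le\frac\Pi{7\rho\mathcal H}+\int_T^{T_*}\frac{\omega\,db}{7\mathcal H}.$$

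The last integral does not exceed the first term of Eq. (31). Therefore

$$-\frac{b_*\tau}6-\frac\Pi{7\rho\mathcal H}\le X\le\frac{b_*}{3\mathcal H}. \tag{32}$$

**Variation of the Jost function.** At fixed $\tau$, the variation of the potential is $\delta V-XV'$. It is $O(\tau^{-3})$ at late times, so Eq. (12) may be differentiated with respect to $\lambda$. Green's identity gives $\delta f=\int_0^\infty u\psi\,(\delta V-XV')\,d\tau$.

We integrate the second term by parts. The boundary terms vanish, because $X(0)=0$, $X=O(\tau)$ and $|u\psi|\le\phi\tau$. The result is

$$\delta f=\int_0^\infty u\psi\,\delta(V\,d\tau)+\int_0^\infty X\,(u\psi)'\,V\,d\tau. \tag{33}$$

By Eqs. (18) and (30), the first integral is bounded in modulus by its value at $k=0$. We eliminate that value using Eq. (33) at $k=0$, and bound the second integral with Eq. (19):

$$|\delta f|\le\delta\phi+\int_0^\infty\big[\phi|X|-X\,(U\Psi)'\big]V\,d\tau. \tag{34}$$

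The bracket is evaluated with Eq. (17).

- Where $X\ge0$, it equals $2XU|\Psi'|$. By Eqs. (19), (21) and (32), this is at most $b_*\phi\tau/3$.
- Where $X<0$, it equals $2|X|U'\Psi\le2\phi|X|$. By Eq. (32), this is at most $b_*\phi\tau/3+2\phi\Pi/(7\rho\mathcal H)$.

Equation (10) gives $\frac12(1-3\omega)\,dN/\rho\le\frac16\,d(1/\rho)$. Exchanging the order of integration once more, we find

$$\int_0^\infty\frac{\Pi\,V}{\rho\mathcal H}\,d\tau=\int_0^\infty\frac{1-3\omega}2\,\frac\Pi\rho\,dN\le\frac16\int_0^{T_*}\omega\,db\le\frac{b_*}{18}.$$

Together with Eqs. (26) and (28), these estimates turn Eq. (34) into

$$|\delta f|\le b_*\phi\left(\frac16+\frac1{63}+\frac{\phi-1}3\right)=b_*\phi\left(\frac\phi3-\frac{19}{126}\right). \tag{35}$$

**Integration to all orders.** The right-hand side of Eq. (35) increases with $\phi$. Put $z=\sigma_*^{1/6}$, so that $b_*=6\ln z$ and $\phi\le1.3\,z^\lambda$. Integrating over $\lambda$ gives

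$$|f-\bar f|\le D(z)\equiv1.69\,(z^2-1)-\frac{19}{21}\,(1.3)\,(z-1). \tag{36}$$

We compare $D(z)$ with $0.904\,(z^{5/2}-1)$. Both vanish at $z=1$, and for $z\ge1$ their derivatives obey

$$\frac{dD}{dz}<2.21+3.38\,(z-1)<2.26+3.39\,(z-1)\le2.26\,z^{3/2}.$$

Hence $D(z)<0.904\,(z^{5/2}-1)$ for $z>1$. By Eq. (27),

$$\left|\frac f{\bar f}\right|\le1+\frac{D(z)}{0.904}<\sigma_*^{5/12}.$$

Independently, Eqs. (19), (22), (25) and (27) give $|f/\bar f|^2<2.07\,\sigma_*^{1/3}$. Substituting both bounds in Eq. (16) and using $R>\sigma_*$, we have proved the following.

**Theorem.** *Let $g_s$ and $\sigma$ satisfy assumptions 1 and 2, with $g_s(T_*)\le51$. At every frequency in the causal tail of the spectrum (13),*

$$\frac{\Omega_{gw}(\nu)}{\bar\Omega_{gw}(\nu)}<\sigma_*^{-5/6}\left[1+\frac{D(\sigma_*^{1/6})}{0.904}\right]^2<1\qquad\text{and}\qquad\frac{\Omega_{gw}(\nu)}{\bar\Omega_{gw}(\nu)}<\frac{2.07}{\sqrt{\sigma_*}}. \tag{37}$$

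There is no restriction on the size of $\sigma_*$. The condition on $g_s(T_*)$ was used only to ensure $\bar\phi\le1.3$, and it can be replaced by that weaker condition.

The proof also bounds the first-order effect from both sides. At $\lambda=0$, Eqs. (27) and (35) give $|\delta\ln|f|^2|\le0.813\,b_*$. Moreover $\delta\ln R=b_*+\Pi_*/\rho_*$ lies between $b_*$ and $4b_*/3$. Throughout the causal tail, therefore,

$$0.02\,b_*\le-\delta\ln\Omega_{gw}\big|_{\lambda=0}\le1.82\,b_*. \tag{38}$$

## IV. QCD sources of stochastic gravitational waves with GUP

We now apply these results to the sources considered in [9], namely bubble wall collisions [21] and magnetohydrodynamic turbulence [22]. Let $\beta^{-1}$ be the duration of the transition. Once $\beta/H_*$, the wall velocity and the efficiencies are fixed, both templates depend on frequency only through $k/\mathcal H_*$.

The templates are used with $f=1$. By Eqs. (12) and (21),

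$$|f-1|\le\frac{|\Psi'(0)|}k\le\frac{\phi\,\mathcal H_*}{2k},$$

so this is justified well inside the horizon. Equation (14) then becomes

$$\Omega_{gw}(\nu)=\mathcal A\,\bar\Omega_{gw}(\nu/\mathcal F),\qquad\mathcal A<1<\mathcal F. \tag{39}$$

The peak is lower and lies at a higher frequency, and the whole rising branch is suppressed. This holds for any source template, including one for sound waves. For the longer waves of the causal tail, where $f$ cannot be dropped, the theorem gives the same sign.

Two steps account for the opposite conclusion in [9, 10].

1. The frequency scale of the templates is evaluated there with the undeformed energy density. This amounts to setting $R=1$, which gives $\mathcal F=\sigma_*^{-1/3}<1$ but contradicts Eq. (9).
2. The product $\rho a^4$ at $T=10^4$ GeV is identified with its present value for radiation, and the trace anomaly is integrated from that temperature down to $T_*$. The amplitude then depends on the epoch before the waves were emitted. In Eq. (13), only temperatures up to $T_*$ enter.

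The difference can be large. For $\beta_G=7\ {\rm GeV}^{-2}$ and $T_*=0.145$ GeV, Ref. [10] reports a shift of the peak from about 100 nHz to about 10 nHz. The entropy used there has $\sigma_*\simeq77.5$. Equation (15) shows that the peak frequency more than doubles, and Eq. (37) puts the causal tail below one quarter of its standard value.

For laboratory-allowed parameters the effect is very small. The bound $\alpha\lesssim10^{-9}\ {\rm GeV}^{-1}$ [23], together with Eqs. (4) and (38), limits the fractional change of the tail to about $4\times10^{-9}$ at $T_*=0.15$ GeV.

The quadratic GUP of [8] has a decreasing weight $\mu$, so $\sigma$ decreases and $\sigma_*<1$. The proofs of $\rho\ge\sigma\bar\rho$ and of Eq. (22) require only a positive entropy that increases with $T$, so we may exchange the two theories in them. To all orders this gives $R\le\sigma_*$ and $\mathcal F\le\sigma_*^{1/6}<1$. The causal tail is enhanced by at least $\sigma_*^{-5/6}$ in the subhorizon limit and by at least $\sigma_*^{-1/2}$ as $k\to0$.

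The first variation is linear in $b$, so Eq. (38) applied to $-b$ also shows that this enhancement holds at every frequency of the tail to first order. The direction of the frequency shift found in [8] is therefore reversed as well, and the low-frequency signal becomes stronger.

Finally, we have kept $T_*$ fixed, as the earlier papers do, and a shift of $T_*$ is a separate effect. In the ideal gas it adds $-3\Delta T_*/T_*$ to the fractional change (24) of the tail. As an example, take a bag model with a fixed bag constant. The thermal pressure of both phases is multiplied by $1+4x/5$, so $\Delta T_*/T_*=-x/5$. At fixed $\Omega_*$, the net change is $-x(4-2\Phi)/15$, which is still negative at every frequency.

## V. Conclusion

We have derived the SGW spectrum of a first-order QCD transition from a GUP-modified entropy, with the energy density fixed by the first law and the long waves evolved by their wave equation. A GUP that multiplies the entropy by an increasing function of temperature lowers the peak and raises its frequency. It also suppresses the causal tail at every frequency, to all orders in the deformation and for any QCD equation of state that satisfies the hypotheses of the theorem.

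The result covers the linear entropy of [9], the higher-order entropy of [10], and the exact linear-quadratic measure for $\alpha T_*\le1/20$. These deformations therefore make the low-frequency signal harder for pulsar timing arrays to detect.

The analysis retains the multiplicative entropy, the Einstein equations and the fixed source parameters of the earlier work, and it assumes a short source. Long-lasting turbulence and the effect of the GUP on bubble nucleation require a separate treatment. For deformations that remove states, the sign of the effect at intermediate frequencies has been established only to first order.
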